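\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,indentfirst,cite}

\newcommand{\ad}{^\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dyad}[2]{|#1\rangle\langle#2|}
\newcommand{\inpd}[2]{\langle#1|#2\rangle}
\newcommand{\mted}[3]{\langle#1|#2|#3\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\BC}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DC}{{\mathcal D}}
\newcommand{\HC}{{\mathcal H}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}

\begin{document}
\title{An Exact Test for Zero Quantum Capacity of Pure to Product of Pure States Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
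A pcubed isometry sends a spanning set of $d$ input states to product states of
two complementary outputs. Siddhu and Griffiths showed how to decide from the
Gram matrices of these states whether the resulting channels are degradable or
antidegradable. We show that the same matrices decide whether the asymptotic
quantum capacity is zero. For every pcubed channel, zero quantum capacity is
equivalent to zero private capacity, and to the complement being completely less
noisy. Provided no two of the defining states are orthogonal at both outputs,
these properties hold if and only if two explicit $d^2\times d^2$ matrices are
positive semidefinite. Thus either both channels of a pcubed pair have positive
quantum capacity, or both capacities are given by a one-shot formula. For every
$d\geq3$ the second alternative extends beyond the degradable pairs. When the
Gram matrices have equal off-diagonal elements we obtain the exact capacity
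thresholds in all dimensions; for qutrits they are the boundaries of concavity
and convexity that Siddhu and Griffiths located numerically. We also determine
which degradable channels can be obtained from degradable pcubed channels by
taking subchannels and limits.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}

The first thing one would like to know about a noisy quantum channel is whether
it can carry quantum information at a positive rate. This is difficult to
decide, because the quantum capacity $Q$ involves an optimization over
arbitrarily many uses of the channel, and no fixed number of uses suffices to
detect that it is positive \cite{CEM15,BLL26}. For a degradable channel the
difficulty disappears: $Q$ equals the one-shot capacity $Q^{(1)}$, and the
complementary channel has no capacity \cite{DvSh05}.

Siddhu and Griffiths \cite{SG16}, recasting the twisted-diagonal construction of
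Wolf and P\'erez-Garc\'\i a \cite{WlPG07}, studied the \emph{pcubed} channels,
whose isometries map a spanning set of pure states to products of pure states.
They showed that such a channel is degradable when the element-wise quotient of
two Gram matrices is positive semidefinite, and not otherwise. When both
channels of a pair fail this test, their asymptotic capacities are left
undetermined. In a qutrit example they noticed numerically that the coherent
information stays concave for some distance outside the degradable region.

Much has since been learned about conditions weaker than degradability. Watanabe
\cite{Wtnb12} showed that $Q=Q^{(1)}$ whenever the complement has zero private
capacity $P$. Hirche, Rouz\'e and Stilck Fran\c ca \cite{HRS22} developed the
completely less noisy order, which guarantees this. Recently Zhu and Wang
\cite{ZW26a} gave a sufficient condition for that order, called a signed lift or
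complete observable shadowing. With it they found a qutrit channel with four
Kraus operators which has zero capacity although it is neither antidegradable
nor of positive partial transpose (PPT). Hirche \cite{Hrch26} placed their
condition in a hierarchy of channel orders, and found the private capacity
threshold of the one-parameter family containing their example. For a general
channel one has
\begin{equation}
\begin{split}
\text{antidegradable}&\Rightarrow\text{signed lift}
\Rightarrow\text{complement completely less noisy}\\
&\Rightarrow P=0\Rightarrow Q=0 .
\end{split}
\label{chain}
\end{equation}
The last two implications cannot be reversed; see \cite{ZW26b,UHE26,Hrch26} and
\cite{HPHH08,SmYr08}, respectively. So in general the failure of one of the
sufficient conditions does not tell us whether $Q$ is positive. Other recent
exact results concern the thresholds of particular qubit families \cite{Gaus26},
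and the equality $Q=Q^{(1)}$ for low-noise and related channels
\cite{BLL26,Das26}.

In this article we show that the last two implications in \eqref{chain} are
equivalences for every pcubed channel. Under a mild condition on the zeros of
the Gram matrices the second one is also an equivalence, and all four
properties reduce to the positivity of two explicit matrices. This gives a
finite, necessary and sufficient test for zero quantum capacity, in every
dimension and without any assumption of symmetry. The first implication remains
strict, so the test also gives $Q=Q^{(1)}$ for a larger set of pcubed channels
than does the test in \cite{SG16}.

Several of our tools have been used before. The sufficiency of the test is an
instance of the Zhu--Wang mechanism, which has a particularly short proof for
pcubed isometries. For necessity we let a channel activate itself. The
conversion of private into quantum communication with an erasure channel is due
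to Smith and Yard \cite{SmYr08}, and was extended to large erasure probabilities
in \cite{BOS12}. Zhu and Wang \cite{ZW26a} obtained a suitable erasure-like
channel from single-excitation inputs to their qutrit channel, and used it to
activate any partner with $P>0$. Activation of private capacity by erasure
channels appears in \cite{ZW26b,UHE26,Hrch26}. We show that every nondegradable
pcubed pair contains a side channel of this kind, that it turns any violation of
the completely less noisy order into positive quantum capacity, and that this
order forces the matrix inequalities.

Section~\ref{s2} fixes notation and recalls some known facts. The main theorem
is stated in Sec.~\ref{s3.1} and proved in the rest of Sec.~\ref{s3}.
Section~\ref{s4} compares it with degradability, and answers the question raised
in \cite{SG16} of whether all degradable channels come from degradable pcubed
ones. The case of equal off-diagonal elements is solved in Sec.~\ref{s5}, with
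an eigenvalue calculation in the Appendix. Section~\ref{s6} lists what remains
open.

\section{Isometries, Channels and Capacities}
\label{s2}

\subsection{Pcubed channel pairs}
\label{s2.1}

All Hilbert spaces are finite dimensional, and $[\psi]$ stands for
$\dyad\psi\psi$. An isometry $J:\HC_a\to\HC_b\ot\HC_c$ defines the complementary
channels $\BC(O)=\Tr_c(JOJ\ad)$ and $\CC(O)=\Tr_b(JOJ\ad)$. It is \emph{pcubed}
if there are normalized kets with
\begin{equation}
J\ket{\al_j}=\ket{\bt_j}\ot\ket{\gm_j},\qquad 1\leq j\leq d,
\label{pcubed}
\end{equation}
and the $\ket{\al_j}$ span $\HC_a$. None of the three collections need be
linearly independent. Discarding unused dimensions, we suppose that the
$\ket{\bt_j}$ span $\HC_b$ and the $\ket{\gm_j}$ span $\HC_c$, so that positive
definite inputs have positive definite outputs. In terms of the Gram matrices
$B_{jk}=\inpd{\bt_j}{\bt_k}$ and $C_{jk}=\inpd{\gm_j}{\gm_k}$,
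\begin{equation}
\BC(\dyad{\al_j}{\al_k})=C_{kj}\dyad{\bt_j}{\bt_k},\qquad
\CC(\dyad{\al_j}{\al_k})=B_{kj}\dyad{\gm_j}{\gm_k}.
\label{action}
\end{equation}
The Gram matrix of the $\ket{\al_j}$ is the element-wise product $A=B*C$.

The channel $\BC$ is \emph{degradable}, and $\CC$ \emph{antidegradable}, if
$\CC=\DC\circ\BC$ for some channel $\DC$. Since $\DC([\bt_j])=[\gm_j]$ is pure,
an isometry $K:\HC_b\to\HC_c\ot\HC_d$ for $\DC$ has the form
\begin{equation}
K\ket{\bt_j}=\ket{\gm_j}\ot\ket{\dl_j}.
\label{degr}
\end{equation}
This leads to the test of \cite{WlPG07,SG16}: $\BC$ is degradable if and only if
$B=C*D$ with $D$ positive semidefinite, $D$ being the Gram matrix of the
$\ket{\dl_j}$. A pair is \emph{undegradable} if neither channel is degradable.

\subsection{Entropy bias and capacities}
\label{s2.2}

Let $S$ be the von Neumann entropy in bits. The coherent information or
\emph{entropy bias} of $\BC$ is
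\begin{equation}
\Dl S(\rho)=S(\BC(\rho))-S(\CC(\rho)).
\end{equation}
The one-shot capacities are $Q^{(1)}(\BC)=\max\Dl S$ and
$Q^{(1)}(\CC)=-\min\Dl S$. If a system $X$ purifies $\rho$, then $\Dl S(\rho)$
equals the conditional entropy $S(X|c)$. For an ensemble $\{p_i,\rho_i\}$ with
average $\rho$, the Holevo quantities at the two outputs satisfy
\begin{equation}
\chi_b-\chi_c=\Dl S(\rho)-\sum_ip_i\,\Dl S(\rho_i).
\label{holevo}
\end{equation}
The maximum of $\chi_b-\chi_c$ is $P^{(1)}(\BC)$, and that of $\chi_c-\chi_b$ is
$P^{(1)}(\CC)$. The quantum and private capacities are
$Q(\BC)=\sup_nQ^{(1)}(\BC^{\ot n})/n$ and $P(\BC)=\sup_nP^{(1)}(\BC^{\ot n})/n$,
and $Q\leq P$ \cite{Dvtk05}.

We shall need the following consequence of the wiretap coding theorem
\cite{Dvtk05,CWY04}. Suppose that a letter $i$ produces one quantum state for a
receiver and another for an eavesdropper, and that for some distribution of $i$
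the receiver has the strictly larger Holevo quantity. Then for every $\ep>0$
there are an $n$ and two probability distributions on words of length $n$ such
that the receiver can identify either distribution with error at most $\ep$,
while the two average states of the eavesdropper are within trace distance
$\ep$. We also use the theorem of Alicki and Fannes \cite{AlFn04} that $S(X|c)$
is uniformly continuous in trace distance, with a modulus depending only on the
dimension of $X$.

\subsection{Complete concavity}
\label{s2.3}

For a reference system $r$ write $\BC_r=\BC\ot{\rm id}_r$ and
$\CC_r=\CC\ot{\rm id}_r$. We call the entropy bias \emph{completely concave} if
\begin{equation}
\Dl S_r(\rho)=S(\BC_r(\rho))-S(\CC_r(\rho))
\end{equation}
is concave on the density operators of $\HC_a\ot\HC_r$ for every $r$. By
\eqref{holevo} this says that $\chi_{br}\geq\chi_{cr}$ for all ensembles, which
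is the definition of $\BC$ being completely less noisy than $\CC$ \cite{HRS22}.
Degradable channels have this property by data processing.

Its consequences are known \cite{Wtnb12,HRS22}, and we recall the reasons. For
two pairs in parallel,
\begin{equation}
S(b_1b_2r)-S(c_1c_2r)=[S(b_1b_2r)-S(c_1b_2r)]+[S(c_1b_2r)-S(c_1c_2r)],
\end{equation}
so complete concavity passes to tensor products. Hence $P(\CC)=0$ by
\eqref{holevo}. A concave function lies below its tangent at any positive
definite $\sigma$. For $\Dl S$ this is the relative entropy inequality
$S(\BC(\rho)\|\BC(\sigma))\geq S(\CC(\rho)\|\CC(\sigma))$. Applied to two pairs
in parallel, with $\sigma$ the product of the marginals $\rho_1,\rho_2$ of
$\rho$, it gives $\Dl S(\rho)\leq\Dl S(\rho_1)+\Dl S(\rho_2)$; singular $\rho$
are covered by continuity. Thus $Q^{(1)}$ is additive among such channels.
Finally, a concave $\Dl S$ is nonnegative, since it vanishes on pure states, and
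then \eqref{holevo} gives $P^{(1)}\leq Q^{(1)}$. Therefore
\begin{equation}
Q(\BC)=P(\BC)=Q^{(1)}(\BC),\qquad Q(\CC)=P(\CC)=0.
\label{caps}
\end{equation}

\section{Pcubed Channels with Zero Capacity}
\label{s3}

\subsection{The test}
\label{s3.1}

Given a Hermitian $d\times d$ matrix $D$, define two Hermitian matrices, with
rows labeled by pairs $kl$ and columns by pairs $jm$, by
\begin{equation}
M^\pm_{kl,jm}=D_{kj}\,(C_{kj}C_{lm}\pm C_{km}C_{lj}).
\label{Mpm}
\end{equation}

\medskip\noindent\textbf{Theorem.} {\itshape For every pcubed pair the following
are equivalent:
\begin{itemize}
\item[(a)] $Q(\CC)=0$;
\item[(b)] $P(\CC)=0$;
\item[(c)] the entropy bias of $\BC$ is completely concave.
\end{itemize}
They imply $Q(\BC)=P(\BC)=Q^{(1)}(\BC)$, and they are implied by
\begin{itemize}
\item[(d)] $B=C*D$ for a Hermitian matrix $D$ such that $M^+$ and $M^-$ are
positive semidefinite.
\end{itemize}
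If there is no pair $j,k$ with $B_{jk}=C_{jk}=0$, all four conditions are
equivalent.}
\medskip

The proviso excludes only an entry $0/0$ in the quotient $D_{jk}=B_{jk}/C_{jk}$,
the case in which the degradability test also leaves $D$ undetermined. Under
this proviso, a zero entry of $C$ means that $Q(\CC)>0$. If $C$ has no zeros, one
forms the quotient and checks the two matrices \eqref{Mpm}. Interchanging $B$
and $C$ gives the test for $Q(\BC)=0$.

The theorem and Sec.~\ref{s2.3} also rule out superactivation within this
family: any tensor product of antidegradable channels and zero-capacity pcubed
channels has $Q=P=0$.

We have already seen that (c) implies \eqref{caps}, and (b) implies (a) because
$Q\leq P$. We prove that (d) implies (c) in Sec.~\ref{s3.2}, the converse in
Sec.~\ref{s3.3}, and that (a) implies (c) in Secs.~\ref{s3.4} and \ref{s3.5}.

\subsection{From Gram matrices to concavity}
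\label{s3.2}

Suppose $B=C*D$. Then $M^\pm=G\pm N$, where $G_{kl,jm}=B_{kj}C_{lm}$ is the Gram
matrix of the kets $\ket{\bt_j\gm_m}$, which span $\HC_b\ot\HC_c$. If
$G\pm N\geq0$, every null vector of $G$ is a null vector of $N$. Consequently
$M^\pm\geq0$ if and only if there is an operator $T$ on $\HC_b\ot\HC_c$ with
\begin{equation}
\mted{\bt_k\gm_l}{T}{\bt_j\gm_m}=D_{kj}C_{km}C_{lj},\qquad -I\leq T\leq I.
\label{T}
\end{equation}
For a degradable channel, $T$ consists of applying $K$, swapping the two copies
of $\HC_c$, and applying $K\ad$. Condition (d) asks that this swap continue to
exist as a contraction, whether or not $K$ exists.

Assume (d). To an operator $Y$ on $\HC_c$ associate the operator $Z$ on $\HC_b$
given by
\begin{equation}
\mted{\bt_k}{Z}{\bt_j}=D_{kj}\mted{\gm_k}{Y}{\gm_j}.
\label{Z}
\end{equation}
To see that this is consistent, suppose $\sum_jx_j\ket{\bt_j}=0$. Then
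\eqref{T} with $m=k$ gives $\sum_jx_jD_{kj}C_{lj}=0$ for every $l$, so
$\sum_jx_jD_{kj}\ket{\gm_j}=0$. Since $D$ is Hermitian, linear relations among
the bras are respected as well, and $Y\ad$ is associated with $Z\ad$. Omitting
identity factors, we have
\begin{equation}
J\ad ZJ=J\ad YJ,\qquad ZJ=TYJ.
\label{key}
\end{equation}
Indeed, between $\bra{\al_k}$ and $\ket{\al_j}$ both sides of the first equation
equal $B_{kj}\mted{\gm_k}{Y}{\gm_j}$. Between $\bra{\bt_k\gm_l}$ and
$\ket{\al_j}$ both sides of the second equal
$D_{kj}\mted{\gm_k}{Y}{\gm_j}C_{lj}$. The choice $Y=I$ shows that $TJ=J$.

By linearity \eqref{key} remains true when $Y$ acts on $\HC_c\ot\HC_r$ and the
map $Y\mapsto Z$ is tensored with the identity. As $T$ is a contraction, every
density operator $\tau$ on $\HC_a\ot\HC_r$ satisfies
\begin{equation}
\Tr[\BC_r(\tau)Z]=\Tr[\CC_r(\tau)Y],\qquad
\Tr[\BC_r(\tau)Z\ad Z]\leq\Tr[\CC_r(\tau)Y\ad Y].
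\label{lift}
\end{equation}
Thus $Y\mapsto Z$ is a signed lift in the sense of \cite{ZW26a,Hrch26}, and (c)
follows from their work. For completeness, here is a direct argument. For
positive definite density operators one has the representation (compare
\cite{LsRs99})
\begin{equation}
S(\rho\|\sigma)\ln2=\int_0^\infty\!\frac{dt}{(1+t)^2}
\max_Y\Big\{2\,{\rm Re}\,\Tr[Y\ad(\rho-\sigma)]
-\Tr[\sigma YY\ad]-t\,\Tr[\rho Y\ad Y]\Big\}.
\label{var}
\end{equation}
To check it, use eigenbases $\ket{p_i}$ of $\rho$ and $\ket{q_k}$ of $\sigma$.
The maximum is
$\sum_{ik}|\inpd{q_k}{p_i}|^2(p_i-q_k)^2/(q_k+tp_i)$, and the integral of
$(p-q)^2/[(q+tp)(1+t)^2]$ is $p\ln(p/q)-p+q$.

Now apply \eqref{lift} to $Y$ and to $Y\ad$. The expression in braces for the
outputs of $\CC_r$, evaluated at $Y$, is at most the same expression for the
outputs of $\BC_r$, evaluated at $Z$. Hence
$S(\CC_r(\rho)\|\CC_r(\sigma))\leq S(\BC_r(\rho)\|\BC_r(\sigma))$. A Holevo
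quantity is an average of relative entropies, so $\chi_{cr}\leq\chi_{br}$ for
positive definite inputs, and by continuity for all inputs. This is (c).

\subsection{From concavity to Gram matrices}
\label{s3.3}

Assume (c), and that $B$ and $C$ have no common zero. Let $\tau$ be a positive
definite density operator and $O$ any operator on $\HC_a\ot\HC_r$. Adjoin a qubit
to the reference, and consider the state and the traceless perturbation
\begin{equation}
\sigma=\tau\ot\big((1-\ep)[0]+\ep[1]\big),\qquad
H=O\ot\dyad10+O\ad\ot\dyad01.
\end{equation}
(An auxiliary qubit is also used to pass between different quadratic forms in
\cite{Hrch26}.) Let $\BC_r(\tau)$ have eigenvalues $\lm_i$ and eigenkets
$\ket i$. The standard formula for the Hessian of the entropy shows that, along
$\sigma+xH$, the second derivative at $x=0$ of the output entropy in natural
units is
\begin{equation}
-2\sum_{ik}|\mted{i}{\BC_r(O)}{k}|^2\,
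\frac{\ln[(1-\ep)\lm_k]-\ln[\ep\lm_i]}{(1-\ep)\lm_k-\ep\lm_i}.
\end{equation}
By (c) this is no larger than the corresponding expression for $\CC_r$. Dividing
by $-2\ln(1/\ep)$ and letting $\ep\to0$ yields
\begin{equation}
\Tr[\CC_r(O)\,\CC_r(\tau)^{-1}\CC_r(O)\ad]\leq
\Tr[\BC_r(O)\,\BC_r(\tau)^{-1}\BC_r(O)\ad].
\label{rld}
\end{equation}

In particular $\BC(O)=0$ implies $\CC(O)=0$. By \eqref{action} a zero of $C$
would be a zero of $B$, so $C$ has no zeros. Then $\BC$ maps onto all operators
on $\HC_b$, and $\CC=\DC\circ\BC$ for a unique linear map $\DC$, which sends
$\dyad{\bt_j}{\bt_k}$ to $D_{kj}\dyad{\gm_j}{\gm_k}$ with $D_{kj}=B_{kj}/C_{kj}$.
The adjoint $\DC\ad$ is the map $Y\mapsto Z$ of \eqref{Z}.

Given $Y$ on $\HC_c\ot\HC_r$ and the associated $Z$, choose $O$ with
$\BC_r(O)=Z\BC_r(\tau)$. The Cauchy--Schwarz inequality and \eqref{rld} give
\begin{equation}
\Tr[\BC_r(\tau)Z\ad Z]=\Tr[Y\ad\CC_r(O)]\leq
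\big(\Tr[\CC_r(\tau)Y\ad Y]\big)^{1/2}
\big(\Tr[\BC_r(\tau)Z\ad Z]\big)^{1/2}.
\end{equation}
So the inequality in \eqref{lift} holds, and by continuity it holds for pure
inputs: $\|ZJ\ket\psi\|\leq\|YJ\ket\psi\|$. Take a $d$-dimensional reference,
arbitrary kets $\ket{y_j}$ in $\HC_c$, and
\begin{equation}
\ket\psi=\sum_j\ket{\al_j}\ot\ket j,\qquad
Y=\sum_j\dyad{y_j}{\gm_j}\ot\dyad1j.
\end{equation}
The inequality then says that the rule
\begin{equation}
\sum_j\ket{\bt_j}\ot\ket{y_j}\ \longmapsto\
\sum_j\DC\ad(\dyad{y_j}{\gm_j})\ket{\bt_j}\ot\ket{\gm_j}
\end{equation}
does not increase norms. It is therefore a well-defined linear contraction on
$\HC_b\ot\HC_c$. By \eqref{Z} its matrix elements are those in \eqref{T}, and
these form a Hermitian matrix. This proves (d).

\subsection{A side channel from a product state}
\label{s3.4}

Suppose from now on that (c) fails; we must show that $Q(\CC)>0$. No assumption
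about zeros of the Gram matrices is needed.

There are indices $j,k$ with $B_{jk}\neq0$ and $|C_{jk}|<1$. Otherwise, group the
indices into classes on which $[\gm_j]$ is constant. The $\ket{\bt_j}$ from
different classes would be orthogonal, and by \eqref{action}, measuring the class
and preparing the corresponding $[\gm_j]$ would degrade $\BC$ to $\CC$. That
would imply (c).

For such $j,k$ write $\ket\al,\ket\bt,\ket\gm$ for the kets with index $j$, and
let $\ket\xi$ be the normalized part of $\ket{\al_k}$ orthogonal to $\ket\al$.
Then
\begin{equation}
J\ket\al=\ket\bt\ot\ket\gm,\qquad
J\ket\xi=\ket u\ot\ket\gm+\ket\bt\ot\ket w+\ket z,
\label{exc}
\end{equation}
with $u\perp\bt$, $w\perp\gm$ and $z\in\bt^\perp\ot\gm^\perp$. The squared norms
$p_b,p_c,p_0$ of $u,w,z$ add up to 1. Since $\ket w$ is a nonzero multiple of
$B_{jk}(\ket{\gm_k}-C_{jk}\ket{\gm_j})$, we have $p_c>0$.

Consider a register with basis $\ket s$, $1\leq s\leq n_s$, and $n_sL$ uses of
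$J$ labeled by pairs $(s,l)$. Encode $\ket s$ as the uniform superposition over
$1\leq l\leq L$ of the states with $\ket\xi$ at site $(s,l)$ and $\ket\al$ at all
other sites. This encoding is isometric, and its output is
\begin{equation}
E_L\ket s=\ket{u_s}\ot\ket\gm^{\ot n_sL}+\ket\bt^{\ot n_sL}\ot\ket{w_s}
+\ket{z_s}.
\label{EL}
\end{equation}
Here $\ket{u_s}$ is $L^{-1/2}$ times the sum over $l$ of the kets with $u$ at
$(s,l)$ and $\bt$ elsewhere. The kets $\ket{w_s}$ and $\ket{z_s}$ are formed in
the same way, with $\gm$ and $\bt\ot\gm$ elsewhere.

Let $\Pi_b$ and $\Pi_c$ project on the spans of the $\ket{u_s}$ and of the
$\ket{w_s}$. The partial inner product of $\ket{z_s}$ with $\ket{u_{s'}}$
vanishes for $s'\neq s$. With the normalized $\ket{u_s}$ it is $1/L$ times a sum
of $L$ orthogonal kets of norm at most 1. Thus
$\|\Pi_b\ket{z_s}\|\leq L^{-1/2}$, and likewise for $\Pi_c$. For large $L$
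define $E'_L$ by replacing $\ket{z_s}$ in \eqref{EL} with
$(I-\Pi_b)\ot(I-\Pi_c)\ket{z_s}$, rescaled to norm $\sqrt{p_0}$; if $p_0=0$ no
change is needed. Then $E'_L$ is an isometry, and $\|E_L-E_L'\|\to0$ as
$L\to\infty$.

The three terms of $E_L'$ occupy mutually orthogonal subspaces at $b$, and also
at $c$. So do the third terms for different $s$, because the excitation lies in
different groups of sites. Therefore $E_L'$ is a \emph{side channel} in which one
of three events occurs, and both outputs know which:
\begin{itemize}
\item with probability $p_c$ the register is delivered intact to $c$;
\item with probability $p_b$ it is delivered intact to $b$;
\item with probability $p_0$ it is measured in the basis $\ket s$, and both
outputs learn the result.
\end{itemize}
The probabilities depend neither on the input nor on the size of the register.

\subsection{Positive capacity when complete concavity fails}
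\label{s3.5}

We use the side channel twice: first to send a secret bit, and then to make that
bit coherent.

Since (c) fails, some ensemble on $\HC_a\ot\HC_r$ has $\chi_{cr}>\chi_{br}$.
Apply the wiretap theorem of Sec.~\ref{s2.2} with $\CC_r(\rho_i)$ as the
receiver's states and $\BC_r(\rho_i)$ as the eavesdropper's. Only these two
families enter the theorem, so it does not matter that $r$ occurs in both. For
each $\ep>0$ we obtain states $\omega_0,\omega_1$ of $a^nr^n$ that can be
identified from $c^nr^n$ with error at most $\ep$, and whose images on $b^nr^n$
are within trace distance $\ep$.

To send a bit $x$, prepare $m$ copies of $\omega_x$. Feed the $a$ systems into
$J$, and send the register $r^n$ of each copy through its own side channel. Let
$b'$ and $c'$ denote everything arriving at the two outputs. With probability
$1-(1-p_c)^m$ at least one register reaches $c$, so $x$ can be found from $c'$
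with error at most $(1-p_c)^m+\ep$. The state of $b'$ is obtained by applying a
fixed channel to $m$ copies of $b^nr^n$, so its two possible values are within
trace distance $m\ep$. Let $X$ hold a uniformly random $x$. By Fano's inequality
and continuity of the conditional entropy, choosing first $m$ large and then
$\ep$ small gives
\begin{equation}
S(X|c')\leq p_c/4,\qquad S(X|b')\geq3/4.
\label{secret}
\end{equation}

Next, let $\ket{\phi_x}$ purify $\omega_x^{\ot m}$ using a system $s_1$, and take
the pure input
\begin{equation}
\ket\Psi=\frac1{\sqrt2}\sum_{x=0,1}\ket x_X\ot\ket x_{s_0}\ot\ket{\phi_x}.
\end{equation}
Treat the $a$ and $r$ systems as before, and send $s=s_0s_1$, in a product basis,
through one more side channel with outputs $b''$ and $c''$. Because $s_0$ holds a
copy of $x$, the states of $Xb'$ and $Xc'$ are those in \eqref{secret}.

The state of $Xc'c''$ is block diagonal with respect to the three events of the
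last side channel, so $S(X|c'c'')$ is the average of three terms. If $s$ reaches
$c$ the term is $S(X|c's)=-S(X|b')$, since $Xb'c's$ is in a pure state. If $s$
reaches $b$ it is $S(X|c')$. If $s$ is measured it is zero, since the result
determines $x$. Thus
\begin{equation}
-S(X|c'c'')=p_c\,S(X|b')-p_b\,S(X|c')\geq p_c/2.
\label{gain}
\end{equation}

Finally replace each of the $m+1$ isometries $E'_L$ by $E_L$. The bound
\eqref{gain} does not depend on $L$, and $X$ is a qubit. By the Alicki--Fannes
theorem the left side remains positive when $L$ is large enough. The whole
procedure is now a pure state of $X$ and finitely many copies of $\HC_a$, each
sent through $J$. Hence some tensor power of $\CC$ has positive one-shot
capacity, and $Q(\CC)>0$. This completes the proof of the theorem.

Only \eqref{exc} with $w\neq0$ was used in this argument. Conditions (a), (b) and
(c) are therefore equivalent for any isometry, pcubed or not, that has two
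orthogonal inputs of that form.

\section{Comparison with Degradable Channels}
\label{s4}

\subsection{Undegradable pairs that pass the test}
\label{s4.1}

Suppose $\BC$ is degradable, so that $D_{kj}=\inpd{\dl_k}{\dl_j}$. Then $2M^\pm$
is the Gram matrix of the kets
\begin{equation}
\ket{\dl_j}\ot\big(\ket{\gm_j\gm_m}\pm\ket{\gm_m\gm_j}\big),
\label{wedge}
\end{equation}
so (d) holds, as it should. Suppose also that we are in the generic situation in
which $C$ is positive definite with no zeros, and $|D_{jk}|<1$ for $j\neq k$.
For either sign, the kets \eqref{wedge} belonging to different unordered pairs
$\{j,m\}$ lie in linearly independent subspaces. The two belonging to the same
pair with $j\neq m$ are independent, because $\ket{\dl_j}$ and $\ket{\dl_m}$ are
not parallel. Hence $M^+$ is positive definite. So is $M^-$, once the rows and
columns labeled $jj$ are removed, and by \eqref{Mpm} these vanish for every $C$
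and $D$. Positive definiteness survives small perturbations, and we conclude:

\emph{Every such degradable pair, even one with singular $D$, has a neighborhood
in the space of Gram matrices $(B,C)$ on which \eqref{caps} holds.}

For $d\geq3$ there are singular $D$ with $|D_{jk}|<1$ for $j\ne k$. Replacing one
of them by $(1+\ep)D-\ep I$ creates a negative eigenvalue, while $B=C*D$ stays
positive definite for small $\ep$. Nearby, $\BC$ is not degradable. Nor is $\CC$,
because $|B_{jk}|<|C_{jk}|$ for $j\neq k$. We thus have an open set of
undegradable pcubed pairs whose quantum and private capacities are all known.

These channels $\CC$ are not PPT either. Choose $j\neq k$ with $B_{kj}\neq0$, and
$\ket\eta$ orthogonal to $\ket{\gm_k}$ but not to $\ket{\gm_j}$. Apply $\CC$ to
$\ket{\al_j}\ot\ket0+\ket{\al_k}\ot\ket1$ and transpose the qubit. The resulting
operator has a zero diagonal element at $\ket\eta\ot\ket1$, but its element
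between $\bra\eta\ot\bra1$ and $\ket{\gm_k}\ot\ket0$ is
$B_{kj}\inpd\eta{\gm_j}\neq0$, so it is not positive. In particular, the
phenomenon discovered in \cite{ZW26a} already occurs for qutrit channels with
three Kraus operators.

\subsection{Degradable channels obtainable from pcubed channels}
\label{s4.2}

Siddhu and Griffiths asked whether every degradable channel is a subchannel (a
restriction to an input subspace) of a degradable pcubed channel, or a limit of
such subchannels. They thought it unlikely. The symmetry in \eqref{wedge}
suggests the exact answer. Say that $\CC$ has a \emph{bosonic extension} if it is
a marginal of a channel from $\HC_a$ into the symmetric subspace $\Sym^2\HC_c$ of
$\HC_c\ot\HC_c$. The distinction between bosonic and general symmetric
extensions, including the fact that they differ for qutrits, is due to Myhr and
L\"utkenhaus \cite{MyLt09}. We identify channels that differ by an isometry on
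the output.

\emph{A channel $\BC$ is a subchannel, or a limit of subchannels, of degradable
pcubed channels if and only if $\CC$ has a bosonic extension.}

For a degradable pcubed channel, \eqref{degr} shows that $KJ$ maps $\ket{\al_j}$
to $\ket{\gm_j\gm_j}\ot\ket{\dl_j}$, after reordering factors. This is a bosonic
extension, and it remains one on any input subspace. The property also passes to
limits, even if the approximating outputs lie in larger spaces containing
$\HC_c$. To see this, compress both copies to $\HC_c$, which loses a weight
tending to zero, and take a convergent subsequence.

Conversely, dilate a bosonic extension to an isometry from $\HC_a$ into
$\Sym^2\HC_c\ot\HC_d$. It is a dilation of $\CC$, so we may take $\HC_b$ to be one
copy of $\HC_c$ together with $\HC_d$. The space $\Sym^2\HC_c\ot\HC_d$ has a basis
of kets $\ket{\gm_j\gm_j}\ot\ket{\dl_j}$. Its inclusion in $\HC_b\ot\HC_c$ is a
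pcubed isometry with $\ket{\bt_j}=\ket{\gm_j}\ot\ket{\dl_j}$, degradable by
discarding $\HC_d$, and $\BC$ is a subchannel of it. One may wish the
$\ket{\bt_j}$ to be linearly independent, as in \cite{SG16}. For this, replace
$\ket{\dl_j}$ by $\sqrt{1-\ep}\,\ket{\dl_j}+\sqrt\ep\,\ket j$, with the $\ket j$
orthonormal and orthogonal to $\HC_d$, and let $\ep\to0$.

\emph{There are degradable channels that cannot be obtained in this way.} Take
$J\ket i=\sum_{jk}\varepsilon_{ijk}\ket{jk}/\sqrt2$ for qutrits, so that
$\BC=\CC$ is the Werner--Holevo channel. A maximally entangled input with
reference $r$ gives the totally antisymmetric state, in which the swap $F_{rc}$
has expectation $-1$. In any state supported on the symmetric subspace of $cc'$,
however, $(1+2\langle F_{rc}\rangle)/3$ is the expectation of the projector on the
totally symmetric subspace of $rcc'$. So a bosonic extension would require
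$\langle F_{rc}\rangle\geq-1/2$.

\emph{Nevertheless, every degradable channel can be obtained once a maximally
mixed qubit is appended to its output.} Let $W=KJ$, with $K$ a degrading
isometry, let $F$ swap the two copies of $\HC_c$, and put $W_\pm=(I\pm F)W/2$.
With $\ket{\psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$ and orthonormal flags
$\ket\pm$, the isometry
\begin{equation}
W_+\ot\ket{\psi^+}\ot\ket++W_-\ot\ket{\psi^-}\ot\ket-
\end{equation}
is unchanged when the two copies of $\HC_c$ and the two qubits are swapped
together. Since $\sum_\pm W_\pm\rho W_\pm\ad=(W\rho W\ad+FW\rho W\ad F)/2$, its
marginal on one copy and one qubit is $\CC(\rho)\ot I/2$. This is the complement
of $\BC(\rho)\ot I/2$, which proves the assertion.

\section{Equal Off-Diagonal Elements}
\label{s5}

\subsection{Capacity thresholds}
\label{s5.1}

Let $d\geq3$, and let all off-diagonal elements of $B$ and $C$ equal real numbers
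$b$ and $c$ in the interval $(-1/(d-1),1)$. Those of $A$ equal $a=bc$. The matrix
$B$ has the eigenvalue $b_0=1+(d-1)b$ on $e=(1,\dots,1)^{\rm T}/\sqrt d$, and
$b_1=1-b$ on the orthogonal complement, whose projector we call $\Pi$. Define
$c_0,c_1,a_0,a_1$ in the same way. We shall show that \emph{$Q(\CC)=0$ if and
only if}
\begin{equation}
|b|\,c_1\leq|c|\,b_1\qquad\text{and}\qquad
|b|\,c_0c_1\leq|c|\,b_0b_1,
\label{region}
\end{equation}
\emph{and that these inequalities are also necessary and sufficient for ordinary
concavity of $\Dl S$.}

If $c=0$, \eqref{region} means $b=0$, and the channel is degradable. For $c\neq0$
the Appendix shows that \eqref{region} implies $-I\leq T\leq I$. So
\eqref{region} implies $Q(\CC)=0$, which by the theorem implies concavity. It
remains to derive \eqref{region} from concavity.

Take the three collections of kets to be the columns of $A^{1/2}$, $B^{1/2}$ and
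$C^{1/2}$. The density operators invariant under permutations of the indices are
\begin{equation}
\rho_s=(1-s)\,ee^{\rm T}+s\,\Pi/(d-1),\qquad0\leq s\leq1.
\end{equation}
Their outputs have the same form. By \eqref{action}, the weights of $ee^{\rm T}$
at the two outputs are
\begin{equation}
q_b(s)=\frac{b_0c_0}{d\,a_0}-\frac{c\,b_0b_1}{a_0a_1}\,s,\qquad
q_c(s)=\frac{b_0c_0}{d\,a_0}-\frac{b\,c_0c_1}{a_0a_1}\,s.
\label{q}
\end{equation}
At $s=0$ the two outputs are the same positive definite matrix. The Hessian of
$\Dl S$ is therefore continuous as $s\to0$, and for concave $\Dl S$ its limit must
be negative semidefinite. In the direction of $s$ this requires
$|q_c'|\leq|q_b'|$, the second inequality in \eqref{region}. Next let
$H=\Pi H\Pi$ be a nonzero imaginary antisymmetric matrix. Its diagonal is zero, so
$\BC(H)=(cb_1/a_1)H$ and $\CC(H)=(bc_1/a_1)H$. The Hessian in this direction gives
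the first inequality.

When $b$ and $c$ have the same sign, \eqref{region} reduces to the degradability
condition $|b|\leq|c|$, because $b/b_1$ and $b/(b_0b_1)$ are increasing functions
of $b$. For $c<0<b$ the first inequality implies the second, and
\begin{equation}
Q(\CC)=0\iff b\leq\frac{|c|}{1+2|c|},\qquad
\BC\text{ degradable}\iff b\leq\frac{|c|}{d-1}.
\label{thr}
\end{equation}
The gap grows with the dimension: at $c=-1/d$ the two limits on $b$ are $1/(d+2)$
and $1/[d(d-1)]$. For $b<0<c$ it is the second inequality in \eqref{region} that
decides.

\subsection{Capacity of the direct channel}
\label{s5.2}

In the region \eqref{region}, $\Dl S$ is concave and invariant under
permutations, so its maximum is attained at some $\rho_s$. With $h$ the binary
entropy, \eqref{caps} and \eqref{q} give
\begin{equation}
Q(\BC)=P(\BC)=\max_{0\leq s\leq1}
\big\{h(q_b)-h(q_c)+(q_c-q_b)\log_2(d-1)\big\}.
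\label{formula}
\end{equation}
The function being maximized is concave in $s$.

\subsection{The qutrit phase diagram}
\label{s5.3}

For $d=3$ this is the family studied in Sec.~5 of \cite{SG16}. In the quadrant
$c<0<b$ our results read
\begin{align}
Q(\CC)>0&\iff b+c-2bc>0,\notag\\
Q(\BC)>0&\iff b(1-c)(1+2c)+c(1-b)(1+2b)<0.
\label{qutrit}
\end{align}
The two boundaries are the dotted and short-dashed curves in Fig.~2 of that
paper, given by its Eqs.~(68) and (71). They were identified there, on numerical
evidence, as the limits of concavity and convexity of $\Dl S$. We have proved
that identification, and shown that the same curves are the exact thresholds of
the asymptotic quantum and private capacities.

As an illustration, take $c=-1/3$, and put $b_*=(\sqrt{73}-1)/12\approx0.629$.
\begin{center}
\begin{tabular}{llll}
\hline
Range of $b$ & $\BC$ is & $Q(\BC)$ & $Q(\CC)$\\
\hline
$0\leq b\leq1/6$ & degradable & $Q^{(1)}(\BC)$ & $0$\\
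$1/6<b\leq1/5$ & undegradable & $Q^{(1)}(\BC)$ & $0$\\
$1/5<b<b_*$ & undegradable & positive & positive\\
$b_*\leq b<2/3$ & undegradable & $0$ & $Q^{(1)}(\CC)$\\
$2/3\leq b<1$ & antidegradable & $0$ & $Q^{(1)}(\CC)$\\
\hline
\end{tabular}
\end{center}
According to the numerical optimization in \cite{SG16}, $Q^{(1)}(\BC)$ vanishes on
this line for $b\geq1/2$. We have not proved that statement. If it is correct,
then $Q^{(1)}(\BC)=0<Q(\BC)$ throughout $1/2\leq b<b_*$.

\section{Conclusion}
\label{s6}

A pcubed channel has zero quantum capacity exactly when the entropy bias of its
complement is completely concave. When the Gram matrices have no common zero,
this is decided by the positivity of $M^+$ and $M^-$, whereas antidegradability
requires the positivity of $D$. For $d\geq3$ the new condition is strictly
weaker, and it still gives additivity and a one-shot formula for the capacities
of the complement.

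Two questions remain. If $B_{jk}=C_{jk}=0$ for some pair, (a), (b) and (c) are
still equivalent, and any choice of the free entries of $D$ that satisfies (d)
proves that the capacity is zero. We do not know whether such a choice must exist
when the capacity is zero. Also, when both channels of a pair have positive
capacity we have not determined the values. The codes of Sec.~\ref{s3.5} use a
very large number of channels, and say little about how fast $Q$ rises beyond
the threshold. The qutrit curves \eqref{qutrit} offer a simple place to study
this.

\appendix
\section{Appendix. Spectrum of $T$ for Equal Off-Diagonal Elements}

Use the notation of Sec.~\ref{s5.1}, with $c\neq0$, and put
\begin{equation}
\dl=\frac bc,\qquad\lm=\dl\,\frac{c_1}{b_1},\qquad
\mu=\dl\,\frac{c_0c_1}{b_0b_1}.
\end{equation}
Then \eqref{region} reads $|\lm|\leq1$, $|\mu|\leq1$. Since $B$ and $C$ are
positive definite, the matrix elements in \eqref{T} define a Hermitian operator
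$T$ with $TJ=J$. A general ket $\ket v=\sum_j\ket{\bt_j}\ot\ket{y_j}$ is specified
by the matrix $V_{kj}=\inpd{\gm_k}{y_j}$, and
\begin{equation}
\inpd vv=\Tr(V\ad C^{-1}VB),\qquad
\mted vTv=\dl\sum_{jk}V_{kj}V_{jk}^*+(1-\dl)\sum_j|V_{jj}|^2.
\label{forms}
\end{equation}
The eigenvalues of $T$ are those of the second form relative to the first. We
split the $d\times d$ matrices into the subspaces listed below. They are
orthogonal in the Hilbert--Schmidt inner product, and their dimensions add up to
$d^2$. Each is preserved by $V\mapsto C^{-1}VB$, by transposition, and by taking
the diagonal part. Both forms are therefore block diagonal.

(i) Antisymmetric $V=\Pi V\Pi$, of dimension $(d-1)(d-2)/2$. Here $T=-\lm$.

(ii) Symmetric $V=\Pi V\Pi$ with zero diagonal, of dimension $d(d-3)/2$. Here
$T=\lm$.

(iii) The span of $ee^{\rm T}$ and $\Pi$. The first form has eigenvalues
$b_0/c_0$ and $b_1/c_1$, and the second has eigenvalues $1$ and $\dl$. So $T$ has
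determinant $\mu$ on this block. The matrix $V=C$ represents a ket in the range of
$J$, so the eigenvalues are $1$ and $\mu$.

(iv) For each of the $d-1$ vectors $f$ in a real orthonormal basis of $e^\perp$,
the span of the three orthonormal matrices
\begin{equation}
ef^{\rm T},\qquad fe^{\rm T},\qquad \Pi\,\diag(f)\,\Pi\big/\sqrt{1-2/d}.
\end{equation}
In this basis $\diag(f)$ is the unit vector
$\nu=(1/\sqrt d,\,1/\sqrt d,\,\sqrt{1-2/d}\,)^{\rm T}$. The two forms have
matrices
\begin{equation}
\diag\Big(\frac{b_1}{c_0},\frac{b_0}{c_1},\frac{b_1}{c_1}\Big),\qquad
\dl\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}+(1-\dl)\,\nu\nu^{\rm T}.
\end{equation}
The second has eigenvalues $1,\dl,-\dl$, so $T$ has determinant $-\lm\mu$ on this
block. Its trace is
\begin{equation}
\frac{1-\dl}{d}\Big(\frac{c_0+(d-2)c_1}{b_1}+\frac{c_1}{b_0}\Big)
+\dl\,\frac{c_1}{b_1}
=1-\frac{(1-\dl)\,b\,c_1}{b_0b_1}=1+\frac{\lm-\mu}{d-1}.
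\end{equation}
The matrix $V=C\,\diag(f)$ lies in the block and represents a ket in the range of
$J$, so one eigenvalue is $1$. The other two are the roots, necessarily real, of
\begin{equation}
g(x)=x^2-\frac{\lm-\mu}{d-1}\,x-\lm\mu.
\end{equation}
If $|\lm|\leq1$ and $|\mu|\leq1$, the minimum of $g$ is attained in $[-1,1]$, and
\begin{equation}
g(\pm1)\geq1-\lm\mu-|\lm-\mu|
=\min\{(1-\lm)(1+\mu),\,(1+\lm)(1-\mu)\}\geq0.
\end{equation}
Both roots thus lie in $[-1,1]$. Together with (i)--(iii), this shows that
\eqref{region} implies $-I\leq T\leq I$.

\end{document}
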